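\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CK}{\mathbb{C}_K}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gr}{\mathfrak{r}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ord}{\operatorname{ord}}

\title[Zeta function and entropy beyond subhyperbolicity]{Zeta function and entropy for non-archimedean dynamics beyond subhyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

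\begin{document}

\begin{abstract}
Let $K$ be a complete, discretely valued field of characteristic $0$, such as a $p$-adic field. For every rational map over $K$ with compact Julia set, we prove that the reciprocal of the Artin-Mazur zeta function converges on the unit disk and that its first zero gives the entropy. It follows that the zeta function either is rational, with a cyclotomic numerator, or has the unit circle as a natural boundary. This extends a theorem of Hsia, Nie and Wu on subhyperbolic maps. The result is sharp: every positive real number is the entropy of a map for which the natural boundary occurs. In positive characteristic, we show that subhyperbolic maps have rational zeta functions when their Julia critical points are tame, and that this can fail when one of them is wild.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The Artin-Mazur zeta function \cite{AM} collects the periodic orbits of a dynamical system into one power series. For systems with a finite Markov structure it is rational, and its first pole records the topological entropy. This paper determines what remains of this picture for non-archimedean rational maps that need not have a finite Markov structure.

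Interval maps provide the model. Milnor and Thurston \cite{MT} related the zeta function of a piecewise monotone map to a kneading determinant. This determinant is holomorphic on the unit disk however the critical points behave, and its first zero gives the entropy. In the non-archimedean setting, hyperbolic repellers are subshifts of finite type \cite{FLWZ}, and subhyperbolic maps are coded by countable Markov shifts \cite{FLNW}. Hsia, Nie and Wu \cite{HNW} proved the rationality of the zeta function for subhyperbolic maps, and Jiang and Wu \cite{JW} studied weighted zeta functions for the same class.

Let $K$ be a field, complete for a nontrivial non-archimedean absolute value, and let $\phi\in K(z)$ have degree at least $2$. The \emph{Julia set} $\mathcal J(\phi,K)$ is the complement in $\PP^1(K)$ of the domain of equicontinuity of the iterates $\phi^n$ on $\PP^1(K)$. When it is compact, $\gh(\phi,K)$ denotes the topological entropy of $\phi$ on it. Write $\mathrm{Fix}^*(K,\phi^n)$ for the set of repelling fixed points of $\phi^n$ in $\PP^1(K)$, and put
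$$\zeta_\phi(K,t):=\exp\Big(\sum_{n\ge1}\#\mathrm{Fix}^*(K,\phi^n)\frac{t^n}{n}\Big)\in 1+t\,\mathbb Z[[t]].$$
A critical point is \emph{wild} if its local degree is divisible by the residue characteristic, and \emph{tame} otherwise. It is \emph{recurrent} if it lies in the closure of its strict forward orbit. The map $\phi$ is \emph{subhyperbolic} if every critical point in $\mathcal J(\phi,K)$ has a finite orbit.

According to \cite[Theorem 1.1]{HNW}, if $K$ has characteristic $0$ and $\phi$ is subhyperbolic with compact Julia set, then $\zeta_\phi(K,t)$ is rational and its numerator is a product of cyclotomic polynomials. Our first result removes the subhyperbolicity.

\begin{theorem}\label{thm:main}
Let $\phi\in K(z)$ have degree at least $2$ and nonempty compact Julia set, and put $\gh=\gh(\phi,K)$. Assume one of the following:
\begin{enumerate}
\item[(A)] $K$ has characteristic $0$ and is discretely valued;
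\item[(B)] $K$ has characteristic $0$ and no wild critical point in $\mathcal J(\phi,K)$ is recurrent;
\item[(C)] $\mathcal J(\phi,K)$ contains no wild critical point.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item The series $1/\zeta_\phi(K,t)$ converges for $|t|<1$. It has no zero with $|t|<e^{-\gh}$, and it vanishes at $e^{-\gh}$ if $\gh>0$.
\item If $\gh>0$, there are positive integers $s_1,\dots,s_k$, with $k\ge1$, and $1<\theta<e^{\gh}$ such that
$$\#\mathrm{Fix}^*(K,\phi^n)=\Big(\sum_{i:\,s_i\mid n}s_i\Big)e^{n\gh}+O(\theta^n).$$
\item Either the unit circle is a natural boundary for $\zeta_\phi(K,t)$, or $\zeta_\phi(K,t)$ is rational. In the second case its numerator is, up to sign, a product of cyclotomic polynomials, and $e^{\gh}$ is a weak Perron number.
\item If $\phi$ is subhyperbolic, then $\zeta_\phi(K,t)$ is rational.
\end{enumerate}
\end{theorem}

Here a \emph{weak Perron number} is a real algebraic integer $\lambda\ge1$ whose conjugates have modulus at most $\lambda$. Over a finite extension of $\mathbb Q_p$, both (A) and the compactness are automatic, so (1)--(3) require no hypothesis on the map. In particular, wild recurrent critical points, which do exist \cite{Riv}, are allowed. A subhyperbolic map in characteristic $0$ satisfies (B), so Theorem \ref{thm:main} contains \cite[Theorem 1.1]{HNW}. A dichotomy like (3) was proposed in \cite{BMW} for compact group automorphisms.

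Compactness cannot be omitted. By \cite[Theorem 1.5]{HNW2}, some cubic polynomial over an algebraically closed field of residue characteristic $0$ has zeta function $(1-2t)/(1-3t)$, which violates (1). The same paper gives a polynomial over $\mathbb C_3$ with irrational zeta function.

Over a discretely valued field of characteristic $0$, the entropies of subhyperbolic maps with compact Julia set are exactly the logarithms of weak Perron numbers \cite[Theorem 1.2]{HNW}. Our second result shows that there is no restriction in general, and that the unit disk in Theorem \ref{thm:main} is optimal.

\begin{theorem}\label{thm:real}
Let $K$ be discretely valued, of any characteristic, and let $h>0$. There is $\phi\in K(z)$ with compact Julia set such that $\gh(\phi,K)=h$ and the unit circle is a natural boundary for $\zeta_\phi(K,t)$. The critical points in $\mathcal J(\phi,K)$ can be taken tame and non-recurrent.
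\end{theorem}

Theorem \ref{thm:main}(4) extends the rationality theorem of \cite{HNW} to positive characteristic under (C). Without (C), both main theorems of \cite{HNW} fail there.

\begin{theorem}\label{thm:wild}
Let $K$ be discretely valued of characteristic $p>0$. There is a subhyperbolic $\phi\in K(z)$ with compact Julia set such that
$$\frac1{\zeta_\phi(K,t)}=(1-t)\Big(1-t-pt\sum_{j\ge0}t^{2p^j}\Big).$$
The unit circle is a natural boundary for this function, and $\exp\gh(\phi,K)$ is transcendental.
\end{theorem}

Bridy \cite{Bri} found transcendental zeta functions in characteristic $p$ for a different count, that of all periodic points over $\overline{\mathbb F}_p$.

To prove Theorem \ref{thm:main}, we cover the Julia set by puzzle pieces, as in \cite{BH} and, $p$-adically, \cite{FNW}. Univalent inverse branches between pieces preserve $K$-rational points, and they factor uniquely into prime branches. This expresses $1/\zeta_\phi$, up to an error factor, as the determinant of a finite matrix of power series. Both are controlled by the growth rate $\gr$ of the number of pieces on which $\phi$ is not injective. This strategy comes from Hofbauer and Keller \cite{HK} and Buzzi \cite{Bu1,Bu2}, and $\gr$ plays the part of Buzzi's constraint entropy. The remaining task is to show that $\gr=0$. The difficulty is that, near a wild critical point, injectivity can fail on disks that contain no critical point.

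Two cases are not settled here: wild recurrent critical points over densely valued fields of characteristic $0$, and general wild critical points in positive characteristic. For these, Theorem \ref{thm:general} gives convergence on $|t|<e^{-\gr}$, but we do not know whether the whole unit disk is reached.

\smallskip
\noindent\textbf{Outline.} In \S\ref{sec:pre} we construct the puzzle. In \S\ref{sec:cont} we continue the zeta function over an arbitrary $K$. In \S\ref{sec:ram} we show that $\gr=0$ and prove Theorem \ref{thm:main}. The examples in \S\ref{sec:ex} prove Theorems \ref{thm:real} and \ref{thm:wild}.

\section{Preliminaries}\label{sec:pre}

We recall the mapping properties of disks in \S\ref{sec:disks} and introduce the puzzle pieces in \S\ref{sec:puzzle}.

\subsection{Disks and the Julia set}\label{sec:disks}

Let $\CK$ be the completion of an algebraic closure of $K$, and let $\sigma$ be the spherical metric on $\PP^1(\CK)$. A \emph{disk} is a set
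$$D(x,r)=\{z\in\PP^1(\CK):\sigma(z,x)<r\},\qquad 0<r\le1.$$
Its diameter is $r$, and two disks that meet are nested. For $\lambda\ge1$ we write $\lambda D(x,r)$ for $\{z:\sigma(z,x)<\lambda r\}$.

Let $f$ be a nonconstant rational map that sends a disk $U$ into a disk. In isometric coordinates $f|_U$ is a power series, and the theory of Newton polygons gives the following facts; see \cite[Chapter 3]{Ben19}.
\begin{enumerate}
\item[(D1)] The image $f(U)$ is a disk, each point of which has the same number $\deg(f|_U)$ of preimages in $U$, counted with multiplicity. A strictly smaller disk has a strictly smaller image. The map $f|_U$ is Lipschitz with constant $\diam f(U)/\diam U$.
\item[(D2)] If $V\subseteq f(U)$ is a disk, then $U\cap f^{-1}(V)$ is a union of at most $\deg(f|_U)$ maximal disks, its \emph{components}. Each is mapped onto $V$.
\item[(D3)] If $\deg(f|_U)=1$, then $f|_U$ is a similarity. If also $f\in K(z)$ and $U$ meets $\PP^1(K)$, then the inverse of $f|_U$ preserves $K$-rational points.
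\item[(D4)] If $U\subsetneq f(U)$, then $f$ has at most $\deg(f|_U)$ fixed points in $U$.
\end{enumerate}

Until the end of \S\ref{sec:ram}, we fix $\phi\in K(z)$ of degree $d\ge2$ such that $J:=\mathcal J(\phi,K)$ is nonempty and compact. We abbreviate $x_j:=\phi^j(x)$. Let $L>1$ be a Lipschitz constant for $\phi$ on $\PP^1(\CK)$ \cite[Theorem 2.14]{Sil}. We use two properties of $J$.
\begin{enumerate}
\item[(J1)] $\phi(J)\subseteq J$, and every non-critical $K$-rational preimage of a point of $J$ lies in $J$.
\item[(J2)] If a disk $U$ meets $J$, then some $\phi^n(U)$ is contained in no disk, and $\phi^n(U)\not\subseteq U$ for all $n\ge1$.
\end{enumerate}
The first holds because $\phi$ is continuous, and is a local homeomorphism of $\PP^1(K)$ at non-critical points. If the second failed, the iterates would be uniformly Lipschitz on $U$ by (D1). It follows that the periodic points in $J$ are exactly the repelling periodic points in $\PP^1(K)$.

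An inseparable map contracts small distances and has empty Julia set. So $\phi$ is separable, and the set $\Ccal$ of critical points in $J$ is finite. Put $q:=\#\Ccal$. No point of $\Ccal$ is periodic. By separability, an iterate of $\phi$ has degree $1$ on a disk exactly when it is injective there.

\subsection{Puzzle pieces}\label{sec:puzzle}

The next lemma takes the place of the splitting procedure of \cite{HNW}. We do not ask that $\phi$ be injective on the disks, and so finitely many of them suffice.

\begin{lemma}\label{lem:puzzle}
There is a finite cover of $J$ by disjoint disks of diameter at most $1/L$, each meeting $J$, such that the disk $P_0(x)$ containing $x\in J$ satisfies $\phi(P_0(x))\supseteq P_0(\phi(x))$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the finite set of disks of diameter $1/L$ that meet $J$. For $B\in\mathcal B$, (J2) gives a least $n_B\ge1$ with $\diam\phi^{n_B}(B)\ge1/L$. This image is a disk meeting $J$, so it contains a member of $\mathcal B$. By induction, every $\phi^n(B)$ contains one of the finitely many disks $\phi^s(B')$ with $B'\in\mathcal B$ and $0\le s<n_{B'}$. Let $\delta>0$ be smaller than all their diameters.

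Call a disk $U$ \emph{thin} if $\diam\phi^n(U)\le\delta$ for some $n\ge0$. Subdisks of thin disks are thin, and no member of $\mathcal B$ is thin. For $x\in J$ let $P_0(x)$ be the union of the thin disks containing $x$. It is a disk of diameter between $\delta$ and $1/L$. If $y\in P_0(x)\cap J$, then $x$ and $y$ lie in a common thin disk, so $P_0(y)=P_0(x)$. Thus we have a finite disjoint cover.

Let $V\ni\phi(x)$ be thin. The disk $\phi(D(x,1/L))$ is not thin, so it contains $V$. By (D2), some disk containing $x$ is mapped onto $V$. That disk is thin, whence $V\subseteq\phi(P_0(x))$.
\end{proof}

We fix this cover. Let $P_{n+1}(x)$ be the component of $P_0(x)\cap\phi^{-1}(P_n(x_1))$ containing $x$. Then
$$P_{n+1}(x)\subseteq P_n(x),\qquad \phi(P_{n+1}(x))=P_n(x_1),\qquad \diam P_n(x)\ge\delta L^{-n}.$$
The disks $P_n(x)$, $x\in J$, are the \emph{pieces of depth $n$}. They form a finite disjoint cover $\Pcal_n$ of $J$. The depth is regarded as part of the data of a piece. By (J2), $\diam P_n(x)\to0$ for each $x$, and the convergence is uniform by Dini's theorem.

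A piece is \emph{ramified} if $\phi$ is not injective on it. Put
$$\Delta_n:=\max_{Q\in\Pcal_n}\deg(\phi^n|_Q).$$
We will repeatedly use the following consequence of the definition: a piece of depth at least $k$ contains at most $\Delta_k$ pieces of depth $k+l$ that $\phi^k$ maps onto a given piece of depth $l$.

\begin{lemma}\label{lem:sparse}
\begin{enumerate}
\item Every neighborhood of $\Ccal$ contains all ramified pieces of sufficiently large depth.
\item Given $\epsilon>0$, for all large $m$, all $x\in J$ and all $n$, at most $\epsilon n+q$ of the pieces $P_m(x_j)$, $0\le j<n$, are ramified.
\item $\Delta_n=e^{o(n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) failed, ramified pieces would shrink to a point of $J\setminus\Ccal$, near which $\phi$ is injective. For (2), take $N>q/\epsilon$. Each $c\in\Ccal$ has a neighborhood disjoint from its first $N$ images, and an orbit segment of length $n$ visits this neighborhood at most $n/N+1$ times. Now apply (1). Finally,
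$$\deg(\phi^n|_{P_n(x)})=\prod_{j<n}\deg(\phi|_{P_{n-j}(x_j)})\le d^{m+\epsilon n+q},$$
which gives (3).
\end{proof}

We also record an elementary estimate. Given $A\ge1$ and $\theta>1$, for all small $\epsilon>0$,
\begin{equation}\label{eq:binom}
\sum_{s\le\epsilon n+q}\binom ns A^s=O(\theta^n).
\end{equation}
Indeed, the sum is at most $(A/u)^{\epsilon n+q}(1+u)^n$ for every $0<u<1$.

\section{Continuation of the zeta function}\label{sec:cont}

In this section we make no assumption on $K$ or on the critical points.

\subsection{Definitions and main result}

Write $\zeta(t):=\zeta_\phi(K,t)$, $\gh:=\gh(\phi,K)$ and $N_n:=\#\mathrm{Fix}^*(K,\phi^n)$. Let $w_n$ be the number of ramified pieces of depth $n$. Put
$$\gr:=\limsup_{n\to\infty}\frac1n\log^+w_n,\qquad \gp:=\limsup_{n\to\infty}\frac1n\log^+N_n.$$

\begin{theorem}\label{thm:general}
The series $1/\zeta(t)$ converges for $|t|<e^{-\gr}$, and $\max(\gp,\gr)=\max(\gh,\gr)$. If $\gr=0$, then statements (1)--(3) of Theorem \ref{thm:main} hold.
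\end{theorem}

The constructions below depend on an integer $m\ge0$, which will be taken large.

\begin{definition}
Let $x\in J$. An interval of integers $[i,j]$ is \emph{regular} for $x$ if $\phi^{j-i}$ is injective on $P_{m+j-i}(x_i)$. Equivalently, none of the pieces $P_{m+j-l}(x_l)$, $i\le l<j$, is ramified. For $0\le n\le\infty$, the point $x$ is \emph{$n$-obstructed} if $[0,j]$ is regular for no integer $j$ with $0<j\le n$.
\end{definition}

The regularity of subintervals of $[0,n]$ depends only on $P_{m+n}(x)$. Since the pieces are nested, we have:
\begin{enumerate}
\item[(R1)] if $[i,j]$ is regular and $i\le i'\le j$, then $[i',j]$ is regular;
\item[(R2)] if $[i,j]$ and $[j,k]$ are regular, then $[i,k]$ is regular.
\end{enumerate}

\subsection{Prime branches}

A \emph{branch of length $n$} is a piece $Q=P_{m+n}(x)$ such that $[0,n]$ is regular for $x$. Its \emph{source} is $P_m(x)$ and its \emph{target} is $\phi^n(Q)=P_m(x_n)$. It is \emph{closed} if its source and target agree. It is \emph{prime} if $n\ge1$ and $x$ is $(n-1)$-obstructed.

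By (D3) and (J1), the inverse of $\phi^n|_Q$ sends points of $J$ to points of $J$. Hence, if $Q'$ is a branch of length $n'$ whose source is the target of $Q$, then $Q\cap\phi^{-n}(Q')$ is a piece of depth $m+n+n'$. It is a branch by (R2), and we call it the \emph{product} of $Q$ and $Q'$.

\begin{lemma}\label{lem:free}
Every branch of positive length is uniquely a product of prime branches.
\end{lemma}

\begin{proof}
For a branch $P_{m+n}(x)$, let $0=j_0<\dots<j_s=n$ be the times $j\le n$ such that $[0,j]$ is regular. Each $[j_{a-1},j_a]$ is regular by (R1) and defines a prime branch by (R2). In any factorization into primes, the division times are among the $j_a$ by (R2). No $j_a$ can lie strictly inside a factor, by (R1).
\end{proof}

Let $R(t)$ be the matrix indexed by $\Pcal_m$ whose $(P,P')$ entry is the sum of $t^{\text{length}}$ over the prime branches with source $P$ and target $P'$. By Lemma \ref{lem:free}, $(I-R(t))^{-1}$ is the corresponding matrix for all branches.

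For a periodic point $x\in J$, extend the orbit $(x_j)$ periodically to $j\in\mathbb Z$. Call $j$ a \emph{cut time} if $[i,j]$ is regular for all $i\le j$. Let $X_n$ be the number of fixed points of $\phi^n$ in $J$ that have no cut time.

\begin{lemma}\label{lem:det}
As formal power series,
\begin{equation}\label{eq:det}
\frac1{\zeta(t)}=\det(I-R(t))\,\exp\Big(-\sum_{n\ge1}X_n\frac{t^n}n\Big).
\end{equation}
Moreover, $N_n-X_n\le n\,\#\Pcal_m\,e^{n\gh}$.
\end{lemma}

\begin{proof}
Let $Q$ be a closed branch of length $n\ge1$ with source $P$. By (J2), $Q\subsetneq P$. So the inverse of $\phi^n|_Q$ is a strict contraction preserving the compact set $J\cap P$. Thus $\phi^n$ has a unique fixed point $y$ in $Q$, and $y\in J$. By periodicity, (R1) and (R2), the map $Q\mapsto y$ is a bijection onto the fixed points of $\phi^n$ in $J$ for which $0$ is a cut time. For such a point and $j>0$, the interval $[0,j]$ is regular exactly when $j$ is a cut time. So the first positive cut time is the length $l(Q)$ of the first prime factor of $Q$.

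By looking at the last cut time that is at most $0$, we see that every fixed point of $\phi^n$ with a cut time is uniquely of the form $\phi^i(y)$ with $0\le i<l(Q)$. Therefore $N_n-X_n=\sum_Q l(Q)$, summed over closed branches of length $n$. This sum is the coefficient of $t^n$ in
$$\operatorname{tr}\big(tR'(t)(I-R(t))^{-1}\big)=-t\frac{d}{dt}\log\det(I-R(t)),$$
which proves \eqref{eq:det}.

Suppose that $M$ closed branches of length $n$ have the same source. Composing their inverses gives, for each $k$, a set of $M^k$ points of $J$ that is $(k,\eta)$-separated for $\phi^n$, with $\eta>0$ independent of $k$. Hence $M\le e^{n\gh}$, and the last assertion follows.
\end{proof}

\subsection{Obstructed orbits}

Let $b_n$ be the number of pieces $P_{m+n}(x)$ such that $x$ is $n$-obstructed.

\begin{lemma}\label{lem:exc}
Every cycle in $J$ without cut times contains an $\infty$-obstructed point. Consequently $X_n\le n\,b_n\Delta_n$.
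\end{lemma}

\begin{proof}
For $l\in\mathbb Z$, let $k(l)$ be the largest $k\ge1$ such that $P_{m+k}(x_l)$ is ramified, or $0$ if there is none. This is finite because $x_l$ is not critical, and it is periodic in $l$. Since there is no cut time, every integer $j$ satisfies $l<j\le l+k(l)$ for some $l$. Choose $i$ maximizing $k(i)$, and let $j>i$. If the corresponding $l$ is less than $i$, then $j\le i+k(i)$, and we may replace $l$ by $i$. So $[i,j]$ is not regular, and $x_i$ is $\infty$-obstructed.

If $\phi^n(x)=x$, then $Q=P_{m+n}(x)$ satisfies $Q\subsetneq\phi^n(Q)$. By (D4), it contains at most $\Delta_n$ fixed points of $\phi^n$. The bound follows.
\end{proof}

\begin{lemma}\label{lem:obs}
Let $\theta>e^{\gr}$. If $m$ is large enough, then $b_n=O(\theta^n)$.
\end{lemma}

\begin{proof}
Fix $e^{\gr}<\theta_1<\theta$. By Lemma \ref{lem:sparse}(3), there is $A\ge1$ with $w_k\Delta_k\le A\theta_1^k$ for all $k$. Note that $A$ does not depend on $m$. Choose $\epsilon$ so that \eqref{eq:binom} holds for $A$ and $\theta/\theta_1$, and then choose $m$ as in Lemma \ref{lem:sparse}(2).

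Let $x$ be $n$-obstructed and put $j_0=n$. As long as $j_{a-1}>0$, the interval $[0,j_{a-1}]$ is not regular. So we can choose $0\le j_a<j_{a-1}$ such that $P_{m+k_a}(x_{j_a})$ is ramified, where $k_a:=j_{a-1}-j_a$. This ends with $j_s=0$. The larger pieces $P_m(x_{j_a})$ and $P_{k_a}(x_{j_a})$ are also ramified for $1\le a\le s$. In particular $s\le\epsilon n+q$.

Fix the times $j_a$ and put $Q_a:=P_{m+n-j_a}(x_{j_a})$. There are at most $\#\Pcal_m$ choices for $Q_0$. The piece $Q_a$ lies in a ramified piece of depth $k_a$, and $\phi^{k_a}(Q_a)=Q_{a-1}$. So, given $Q_{a-1}$, there are at most $w_{k_a}\Delta_{k_a}$ choices for $Q_a$. Since $Q_s=P_{m+n}(x)$,
$$b_n\le\#\Pcal_m\,\theta_1^n\sum_{s\le\epsilon n+q}\binom nsA^s=O(\theta^n).$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

Fix $\theta>e^{\gr}$ and take $m$ as in Lemma \ref{lem:obs}. A prime branch of length $n$ lies in one of $b_{n-1}$ pieces of depth $m+n-1$, and $\phi^{n-1}$ maps it onto a piece of depth $m+1$. So there are at most $b_{n-1}\Delta_{n-1}\#\Pcal_{m+1}$ such branches, and $R(t)$ converges for $|t|<1/\theta$. By Lemma \ref{lem:exc}, so does $\sum X_nt^n$. By \eqref{eq:det}, $1/\zeta(t)$ converges for $|t|<1/\theta$, and hence for $|t|<e^{-\gr}$.

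\smallskip
\emph{Entropy.} Lemmas \ref{lem:det} and \ref{lem:exc} give $\gp\le\max(\gh,\log\theta)$. For the converse, let $0<r<\min(e^{-\gp},1/\theta)$. By \eqref{eq:det}, $\det(I-R(t))\neq0$ on $[0,r]$. The spectral radius of the non-negative matrix $R(t)$ is an eigenvalue, is continuous in $t$, and vanishes at $t=0$. So it is less than $1$ at $t=r$. Hence $\sum u_nr^n<\infty$, where $u_n$ is the number of branches of length $n$.

Given $x\in J$ and $n$, let $j\le n$ be maximal such that $[0,j]$ is regular. By (R2), $x_j$ is $(n-j)$-obstructed. The piece $P_{m+n}(x)$ is determined by the branch $P_{m+j}(x)$ and the piece $P_{m+n-j}(x_j)$. Therefore $\#\Pcal_{m+n}\le\sum_ju_jb_{n-j}$, and $\sum\#\Pcal_nr^n<\infty$. Two points in one piece of depth $n+k$ stay in common pieces of depth $k$ for $n$ steps. As the pieces shrink uniformly,
$$\gh\le\limsup_{n\to\infty}\frac1n\log\#\Pcal_n\le\log\frac1r.$$
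Thus $\gh\le\max(\gp,\log\theta)$. Letting $\theta\to e^{\gr}$ gives $\max(\gp,\gr)=\max(\gh,\gr)$.

\smallskip
From now on assume $\gr=0$, so that $\gp=\gh$.

\smallskip
\emph{Statement (1).} The series $\sum N_nt^n=t\zeta'(t)/\zeta(t)$ is meromorphic on the unit disk, and its poles are the zeros of $1/\zeta$. It converges for $|t|<e^{-\gh}$. If $\gh>0$, its radius of convergence is $t_0:=e^{-\gh}<1$. Since $N_n\ge0$, the point $t_0$ is then a pole.

\smallskip
\emph{Statement (2).} Take $1<\theta<e^{\gh}$ above. The determinant in \eqref{eq:det} is the product of the functions $D_S(t)=\det(I-S(t))$ over the irreducible diagonal blocks $S$ of $R$. We have seen that $S(r)$ has spectral radius less than $1$ for $0<r<t_0$. Since $|S(t)|\le S(|t|)$ entrywise, $D_S$ can vanish on $|t|=t_0$ only if $S(t_0)$ has spectral radius $1$. For such a block $t_0$ is a simple zero, because the Perron eigenvalue is simple and has positive derivative in $t$.

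Suppose that $D_S(\omega t_0)=0$ with $|\omega|=1$. Wielandt's theorem \cite{Wie} says that a matrix with eigenvalue $1$, dominated entrywise by an irreducible non-negative matrix of spectral radius $1$, is conjugate to the latter by a diagonal unitary matrix $\Omega$. So $S(\omega t_0)=\Omega S(t_0)\Omega^{-1}$. This forces $\omega^n=\Omega_{ii}/\Omega_{jj}$ whenever $t^n$ occurs in $S_{ij}$, and hence $D_S(\omega t)=D_S(t)$ identically. Thus these $\omega$ form a finite group, of order $s$ say, and the zeros $\omega t_0$ are simple. Together they contribute $se^{n\gh}$ to $N_n$ if $s\mid n$, and $0$ otherwise. After removing these poles for all blocks, $\sum N_nt^n$ is holomorphic on a disk of radius greater than $t_0$. This proves (2).

\smallskip
\emph{Statement (3).} By the P\'olya-Carlson theorem \cite{Car}, a power series with integer coefficients that converges on the unit disk is rational or has the unit circle as a natural boundary. We apply this to $1/\zeta$. In the rational case, Fatou's lemma \cite{Fat} gives $\zeta=F/G$ with coprime $F,G\in\mathbb Z[t]$ and $F(0)=G(0)=1$. The reciprocals of the roots of $F$ are algebraic integers, and they all have modulus at most $1$ by (1). By Kronecker's theorem they are roots of unity. If $\gh>0$, then $e^{\gh}$ has maximal modulus among the reciprocals of the roots of $G$, so it is a weak Perron number. This is trivial if $\gh=0$. \qed

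\section{Ramification near the critical points}\label{sec:ram}

We show that $\gr=0$ under (A) in \S\ref{sec:discrete}, and under (B) or (C) in \S\ref{sec:nonrec}. The proof of Theorem \ref{thm:main} is completed in \S\ref{sec:sub}. In all three cases, the local degree $d_c$ at each $c\in\Ccal$ is nonzero in $K$, and $|d_c|=1$ exactly when $c$ is tame.

\begin{lemma}\label{lem:local}
Each $c\in\Ccal$ lies in a disk $V_c$ such that, for all disks $U\subseteq V_c$ and all $\lambda\ge1$:
\begin{enumerate}
\item if $\phi$ is not injective on $U$, then $c\in|d_c|^{-1}U$;
\item if $c\in\lambda U$, then $\phi(c)\in|d_c|^{-1}\lambda\,\phi(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $d_c\ne0$ in $K$, we can extract a $d_c$-th root and find isometric local coordinates in which $\phi(z)=az^{d_c}$. We may assume $U=D(x,r)$ with $0\notin U$. If $\phi$ is not injective on $U$, then $|\omega-1||x|<r$ for some $\omega\ne1$ with $\omega^{d_c}=1$. The product of all such $1-\omega$ is $d_c$, so $|\omega-1|\ge|d_c|$. This gives (1). If $|x|<\lambda r$, then by (D1),
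$$\diam\phi(U)\ge|\phi'(x)|r>|d_c||\phi(x)|/\lambda,$$
which gives (2).
\end{proof}

\subsection{Discretely valued fields}\label{sec:discrete}

The residue field may be infinite. We therefore bound the branching of $J$ by degrees, and not by the number of residue classes.

\begin{proposition}\label{prop:A}
Under (A), $\gr=0$.
\end{proposition}

\begin{proof}
Put $\beta_n:=\#\Pcal_1\cdot\max_{i\le n}\Delta_i=e^{o(n)}$. Let $S\subseteq J$ consist of mutually equidistant points in distinct pieces of depth $n$. We claim that $\#S\le\beta_n$. Assume $\#S\ge2$, and let $i\le n$ be least such that $S$ is not contained in one piece of depth $i$. A disk containing two points of $S$ contains all of $S$, so the points of $S$ lie in distinct pieces of depth $i$. If $i=0$, then $\#S\le\#\Pcal_0\le\beta_n$. Otherwise these pieces lie in one piece of depth $i-1$, and $\#S\le\Delta_{i-1}\#\Pcal_1$. This proves the claim.

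For large $n$, every ramified $Q\in\Pcal_n$ satisfies $c\in|d_c|^{-1}Q$ for some $c\in\Ccal$, by Lemmas \ref{lem:sparse}(1) and \ref{lem:local}(1). Sort these pieces according to $c$ and to the integer $k$ with $2^{-k-1}<\diam Q\le2^{-k}$. Since $\diam Q\ge\delta L^{-n}$, there are $O(n)$ classes.

Choose one point of $J$ in each piece of a given class. The distances between these points lie in $|K^\times|\cap[2^{-k-1},2^{-k}|d_c|^{-1}]$. By discreteness, this set has at most $\ell$ elements, with $\ell$ independent of $n$ and $k$. Now a finite ultrametric space with at most $\ell$ nonzero distances, whose equidistant subsets have at most $\beta_n$ points, has at most $\beta_n^\ell$ points. To see this, divide it into the classes of the relation ``closer than the diameter'', note that representatives of the classes are equidistant, and induct on $\ell$. Hence $w_n=O(n\beta_n^\ell)=e^{o(n)}$.
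\end{proof}

\subsection{Non-recurrent wild critical points}\label{sec:nonrec}

We now show that a ramified piece follows segments of critical orbits. As in Benedetto's no wandering domains theorem \cite{Ben00}, non-recurrence limits the total distortion caused by the wild critical points.

\begin{lemma}\label{lem:shadow}
Assume (B) or (C). For every large $k$ there is $k'\ge k$ with the following property. If $n\ge1$ and $P_{k'+n}(x)$ is ramified, there are points $y_j\in J\cap P_k(x_j)$, $0\le j\le n$, with $y_0\in\Ccal$, such that for each $j<n$ either $y_{j+1}=\phi(y_j)$, or $y_{j+1}=\phi(c)$ for some $c\in\Ccal\cap P_k(x_j)$.
\end{lemma}

\begin{proof}
Let $\Omega(c)$ be the closure of $\{\phi^i(c):i\ge1\}$. Shrink the disks $V_c$ so that $V_c$ meets $\Omega(c')$ only if $c\in\Omega(c')$, for $c,c'\in\Ccal$. Take $k$ so large that every ramified piece of depth $k$ lies in some $V_c$. Put $\lambda_*:=\prod_{c\in\Ccal}|d_c|^{-2}$, and choose $k'\ge k$ with $\lambda_*P_{k'}(y)\subseteq P_k(y)$ for all $y\in J$.

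Let $Q_j:=P_{k'+n-j}(x_j)$ and $\lambda_0:=1$. We construct $\lambda_j\le\lambda_*$ and $y_j\in\lambda_jQ_j$ for $1\le j\le n$ by induction. Note that $\lambda_jQ_j\subseteq P_k(x_j)$.

If $\phi$ is injective on $\lambda_jQ_j$, it is a similarity there, and we put $\lambda_{j+1}=\lambda_j$ and $y_{j+1}=\phi(y_j)$. Otherwise $P_k(x_j)$ is ramified and lies in some $V_c$, and we say that $c$ is \emph{used} at time $j$. By Lemma \ref{lem:local}, $c\in|d_c|^{-1}\lambda_jQ_j$, and we may put $\lambda_{j+1}=|d_c|^{-2}\lambda_j$ and $y_{j+1}=\phi(c)$. The second case occurs at time $0$, and we let $y_0$ be the point used then.

If $c$ is used at time $j>0$ and $c'$ was the last point used before, then $y_j\in V_c\cap\Omega(c')$, so $c\in\Omega(c')$. This relation is transitive. Hence a point used twice is recurrent, and therefore tame. It follows that $\lambda_{j+1}\le\lambda_*$, so the induction continues. It also follows that a point used at time $j$ lies in $\lambda_*Q_j\subseteq P_k(x_j)$.
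\end{proof}

\begin{proposition}\label{prop:B}
Under (B) or (C), $\gr=0$.
\end{proposition}

\begin{proof}
Given $\epsilon>0$, take $k$ so large that Lemma \ref{lem:sparse}(2) holds at depth $k$ and Lemma \ref{lem:shadow} applies. Let $P_{k'+n}(x)$ be ramified. The second alternative in Lemma \ref{lem:shadow} occurs at most $\epsilon n+q$ times. So there are at most $q\sum_{s\le\epsilon n+q}\binom nsq^s$ possible sequences $(y_j)$, and each determines the pieces $P_k(x_j)$. Given these pieces and $P_{k'}(x_n)$, pulling back one step at a time leaves at most $d^{\epsilon n+q}$ choices for $P_{k'+n}(x)$. Since $\epsilon$ is arbitrary, \eqref{eq:binom} gives $\gr=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:sub}

Statements (1)--(3) follow from Theorem \ref{thm:general} and Propositions \ref{prop:A} and \ref{prop:B}. For (4), let $\phi$ be subhyperbolic. Then no point of $\Ccal$ is recurrent, so (B) or (C) holds. The set $Z:=\bigcup_{j\ge0}\phi^j(\Ccal)$ is finite. Take $k$ so large that each piece of depth $k$ contains at most one point of $Z$. Since each $c\in\Ccal$ lands on a repelling cycle, we may also assume that $x=c$ is the only point of $J$ with $\phi^j(c)\in P_k(x_j)$ for all $j\ge0$. Put $m:=k'$, as in Lemma \ref{lem:shadow}. In that lemma we now have $y_j=\phi^j(y_0)$ for all $j$.

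We claim that every $\infty$-obstructed point $x$ lies in $\Ccal$. Since $P_{m+1}(x)$ is ramified, $P_k(x)$ contains some $c\in\Ccal$. We show by induction that $\phi^j(c)\in P_k(x_j)$. For $j\ge1$, some $P_{m+j-l}(x_l)$ with $0\le l<j$ is ramified. Apply Lemma \ref{lem:shadow} to it. The point $y_0$ lies in $Z\cap P_k(x_l)$, so it equals $\phi^l(c)$, and hence $\phi^j(c)\in P_k(x_j)$. Thus $x=c$, as claimed.

By Lemmas \ref{lem:det} and \ref{lem:exc}, it follows that $1/\zeta=\det(I-R)$. Also, each $x\in J\setminus\Ccal$ lies in exactly one prime branch. Its length $\ell(x)$ is the least $j\ge1$ such that $[0,j]$ is regular. It remains to prove that $R(t)$ is rational.

We use the local self-similarity from \cite[Lemma 4.1]{HNW}. Let $c\in\Ccal$, and let $\phi^l(c)$ be periodic, with period $s_0$ and multiplier $\mu$. Let $\nu$ be the local degree of $\phi^l$ at $c$, and put $s=s_0\nu$. Since $\nu\ne0$ in $K$, there are local coordinates over $K$ in which
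$$\phi^l(u)=au^\nu,\qquad \phi^{l+s}(u)=a(\mu u)^\nu(1+O(u)).$$
Extracting a $\nu$-th root gives an expanding similarity $T(u)=\mu u+\cdots$, defined over $K$ near $c$, with $\phi^l\circ T=\phi^{l+s}$. By (J1), $T$ and $T^{-1}$ preserve $J$ near $c$.

Choose $n_0\ge l$ so that the pieces of depth at least $n_0$ near $c$ lie in the domain of $T$. For $x\in J$ near $c$ and $n\ge n_0$, the disks $T(P_{m+n+s}(x))$ and $P_{m+n}(Tx)$ contain $Tx$ and have the same image under $\phi^l$. By (D1) they are equal. As $\phi^{n+s}=\phi^n\circ T$, the interval $[0,n+s]$ is regular for $x$ if and only if $[0,n]$ is regular for $Tx$.

Let $U_c$ be a small disk about $c$ whose points in $J$ are $(n_0+s)$-obstructed. Then $\ell(T^{-1}x)=\ell(x)+s$ for $x\in J\cap U_c\setminus\{c\}$. So $T^{-1}$ maps the prime branches in $U_c$ bijectively to those in $T^{-1}(U_c)$, preserving sources and targets and adding $s$ to lengths. A prime branch does not contain $c$, so it is contained in $T^{-i}(U_c)$ as soon as it meets that disk. By compactness, only finitely many prime branches lie in $U_c\setminus T^{-1}(U_c)$, and only finitely many lie outside $\bigcup_cU_c$. Hence each $U_c$ contributes to $R(t)$ a polynomial matrix divided by $1-t^s$, and the rest of $R(t)$ is polynomial. \qed

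\section{Examples}\label{sec:ex}

In this section $K$ is discretely valued, with valuation ring $\Ocal$, maximal ideal $\gm=(\pi)$ and normalized valuation $\ord$. After some preparation in \S\ref{sec:glue}, we prove Theorem \ref{thm:real} in \S\ref{sec:real} and Theorem \ref{thm:wild} in \S\ref{sec:wild}.

\subsection{Gluing}\label{sec:glue}

Let $\DD=\{z\in\CK:|z|\le1\}$. A \emph{ball} is a set $B=a+b\DD$ with $a\in K$ and $b\in K^\times$. It comes with the coordinate $u=(z-a)/b$. Let $K\langle u\rangle$ be the ring of power series over $K$ converging on $B$. We write $\|\cdot\|_B$ for the supremum norm and $\Ocal\langle u\rangle$ for the elements of norm at most $1$. The next lemma is a variant, with exact jets, of the gluing in \cite{NP} and \cite[\S4.2]{HNW}.

\begin{lemma}\label{lem:glue}
Let $B_1,\dots,B_s$ be disjoint balls with coordinates $u_i$. Let $N\ge1$ and $\epsilon>0$. Let $\mathcal F$ be a set of $s$-tuples of polynomials over $K$, with bounded degrees and coefficients. There are maps $\phi_f\in K(z)$, for $f\in\mathcal F$, such that:
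\begin{enumerate}
\item $\phi_f-f_i\in u_i^NK\langle u_i\rangle$ and $\|\phi_f-f_i\|_{B_i}\le\epsilon$;
\item if $f,g\in\mathcal F$ and $f_i=g_i$, then $\|\phi_f-\phi_g\|_{B_i}\le\epsilon\max_j\|f_j-g_j\|_{B_j}$;
\item $\mathcal J(\phi_f,K)\subseteq\bigcup_iB_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a ball $B_*$, disjoint from the $B_i$, and a point $z_*\in B_*\cap K$. For large $M$ put
$$\chi_i=(\pi u_i^2)^{-M},\qquad h_i=\frac{\chi_i}{1+\sum_j\chi_j},\qquad \phi_f=z_*+\sum_i(f_i-z_*)h_i.$$
On $K\setminus B_j$, and on any ball disjoint from $B_j$, we have $|u_j|\ge|\pi|^{-1}$, and so $|\chi_j|\le|u_j|^{-M}$. On $B_i$ it follows that $h_j-\delta_{ij}\in\pi^Mu_i^{2M}\Ocal\langle u_i\rangle$. This gives (1) and (2). On $B_*$ and on $K\setminus\bigcup B_i$ we have $|h_j|\le|u_j|^{-M}$ for all $j$. So, for large $M$, the map $\phi_f$ sends these sets and $\infty$ into $B_*$. The iterates are then $1$-Lipschitz on $B_*$, and (3) follows.
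\end{proof}

We will count periodic points with the following lemma. Let $F$ be given by power series over $K$ on finitely many disjoint balls. Let $\Lambda$ be the set of points of $K$ at which all iterates of $F$ are defined. Let $E$ be a ball. Suppose that each ball in the domain of $F$ either lies in $E$, or is disjoint from $E$ and is mapped by an expanding similarity.

\begin{lemma}\label{lem:return}
Suppose that $\Lambda\cap E$ is covered by a compact set $S$ without periodic points and by disjoint balls $W_k\subsetneq E$. Suppose that each neighborhood of $S$ contains all but finitely many $W_k$, and that the first return map to $E$ on $W_k$ is a bijection $F^{n_k}:W_k\to E$ of degree $1$. Then $\Lambda$ is compact, its cycles are repelling, and
$$\prod_\gamma(1-t^{\#\gamma})=1-\sum_kt^{n_k},$$
where $\gamma$ runs over the cycles in $\Lambda$ that meet $E$.
\end{lemma}

\begin{proof}
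For a bounded set $Y$, let $\rho(Y)$ be the infimum of the $r$ such that $Y$ has a finite cover by sets of diameter at most $r$. The return maps, and $F$ outside $E$, expand by at least $|\pi|^{-1}$. Hence $\rho(\Lambda\cap E)\le|\pi|\rho(\Lambda\cap E)$, so this number is $0$. Then $\rho(\Lambda)\le|\pi|\rho(\Lambda)$, so $\rho(\Lambda)=0$. As $\Lambda$ is closed in $K$, it is compact.

The same expansion shows that all cycles are repelling. By the contraction principle, the cycles meeting $E$ correspond bijectively to the primitive cyclic words in the letters $W_k$. The formula is the usual product identity for such words.
\end{proof}

\subsection{Rational maps with arbitrary entropy}\label{sec:real}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Let $\nu\in\{2,3\}$ satisfy $|\nu|=1$, and let $\mu$ be the number of $\nu$-th roots of unity in $K$. Every element of $1+\gm$ is a $\nu$-th power. Choose $\ell\ge1$ with $\beta:=e^{\ell h}>2$, and put $H=\lceil\beta\rceil$ and $r=2H-1$.

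Take a sequence $a'_n\in\{0,1\}$, not eventually periodic, with $H\sum_{n\ge0}a'_n\beta^{-n-1}<1/\mu$. Expand the difference of the two sides greedily as $\sum a''_n\beta^{-n-1}$, with integers $0\le a''_n<H$. The sequence $a_n:=Ha'_n+a''_n\in\{0,\dots,r\}$ is not eventually periodic, and
\begin{equation}\label{eq:beta}
\mu\sum_{n\ge0}a_n\beta^{-n-1}=1.
\end{equation}
Write $a_n=\sum_{i=1}^r\alpha^i_n$ with $\alpha^i_n\in\{0,1\}$. The sequences $\alpha^i$ will be the itineraries of $r$ critical values.

\smallskip
\emph{The map.} Consider the disjoint balls
$$A_0=\pi+\pi^{2\nu}\DD,\qquad A_1=\pi^{2\nu}\DD,\qquad E=\pi^\nu+\pi^{2\nu}\DD,$$
and choose disjoint balls $C_1,\dots,C_r\subsetneq E$. Take disjoint translates $\DD_j=z_j+\DD$, $0\le j<\ell$, with $z_j\in K$ and $z_0=0$. For $v\in\Ocal^r$, apply Lemma \ref{lem:glue}, with $N=\nu$ and small $\epsilon$, to the following maps:
\begin{itemize}
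\item the translation by $z_{j+1}-z_j$ on $\DD_j$, for $j<\ell-1$;
\item the coordinate $u$ on each of $z_{\ell-1}+A_0$ and $z_{\ell-1}+A_1$;
\item $v_i+u^\nu$ on $z_{\ell-1}+C_i$.
\end{itemize}
Let $\phi_v$ be the resulting map, and let $F_v$ be the restriction of $\phi_v^\ell$ to $A_0\cup A_1\cup\bigcup C_i$. On $\DD$, the map $\phi_v^{\ell-1}$ is within $\epsilon$ of the translation by $z_{\ell-1}$. So, for small $\epsilon$:
\begin{enumerate}
\item[(a)] on $A_0$ and on $A_1$, we have $F_v\in u+\pi\Ocal\langle u\rangle$ and $|F_v-F_{v'}|\le\|v-v'\|$;
\item[(b)] on $C_i$, we have $F_v=v_i+\tilde u^\nu$ with $\tilde u\in u+\pi\Ocal\langle u\rangle$.
\end{enumerate}
By (a), each $\alpha\in\{0,1\}^{\mathbb N}$ is the itinerary in $A_0\cup A_1$ of a unique point $x_\alpha(v)\in\Ocal$. The number $D=\sup_\alpha|x_\alpha(v)-x_\alpha(v')|$ satisfies $D\le|\pi|^{2\nu}\max(D,\|v-v'\|)$. Hence $v\mapsto(x_{\alpha^i}(v))_i$ is a contraction of $\Ocal^r$. Let $v$ be its fixed point, and put $\phi=\phi_v$ and $F=F_v$.

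\smallskip
\emph{First returns to $E$.} Let $c_i\in C_i$ be the zero of $\tilde u$. Let $z\in\Lambda\cap C_i$ with $z\ne c_i$, and put $y=F(z)$. Then $y-v_i$ is a nonzero $\nu$-th power in $K$. Let $n\ge0$ be least with $F^n(y)\notin A_{\alpha^i_n}$. By (a), each of the first $n$ steps multiplies the difference between the orbits of $y$ and $v_i$ by an element of $\pi^{-2\nu}(1+\gm)$. So $F^n(y)-F^n(v_i)$ is a $\nu$-th power. But this difference has valuation $1$ unless $\alpha^i_n=1$ and $F^n(y)\in E$.

Conversely, suppose that $\alpha^i_n=1$. Let $Y$ be the ball that follows the itinerary $\alpha^i_0\cdots\alpha^i_{n-1}$ and is mapped onto $E$ by $F^n$. The same computation gives $Y=v_i+b^\nu(1+\pi^\nu\DD)$ with $b\in K$ and $\ord b=2n+1$. The preimage of $Y$ in $C_i$ is the disjoint union of the sets $\{\tilde u\in\omega b(1+\pi^\nu\DD)\}$ with $\omega^\nu=1$. Each is mapped onto $Y$ with degree $1$. By Hensel's lemma, exactly $\mu$ of them meet $K$.

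Thus Lemma \ref{lem:return} applies with $S=\{c_1,\dots,c_r\}$ and with $\mu a_n$ balls of return time $n+1$. The cycles of $F$ that avoid $E$ are those of the full shift on two symbols. By Lemma \ref{lem:glue}(3), $\mathcal J(\phi,K)$ is a closed subset of $\bigcup_{j<\ell}\phi^j(\Lambda)$, so it is compact. Its critical points are among the $\phi^{\ell-1}(c_i)$, which are tame and non-recurrent. Finally,
$$\frac1{\zeta_\phi(K,t)}=(1-2t^\ell)\Big(1-\mu\sum_{n\ge0}a_nt^{\ell(n+1)}\Big).$$
By \eqref{eq:beta} and $\beta>2$, the least positive zero is $e^{-h}$. So $\gh(\phi,K)=h$ by Theorem \ref{thm:main}(1). A bounded linear recurrence sequence of integers is eventually periodic, so $\zeta_\phi(K,t)$ is not rational. Theorem \ref{thm:main}(3) gives the natural boundary.
\end{proof}

\subsection{A subhyperbolic map in positive characteristic}\label{sec:wild}

Here the condition of being a $\nu$-th power is replaced by that of lying in the additive group $\wp(K)$, where $\wp(X)=X^p-X$. Recall that $\gm\subseteq\wp(K)$, and that an element of $\wp(K)$ of negative valuation has valuation divisible by $p$.

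\begin{proof}[Proof of Theorem \ref{thm:wild}]
Put $\tau=\pi^{-(p+1)}$, $\lambda=\tau^p$ and $\epsilon=|\pi\lambda^{-2}|$. Consider the disjoint balls
$$A=\lambda^{-1}\DD,\qquad A'=1+\pi\lambda^{-1}\DD,\qquad E=1+\pi+\pi^2\DD.$$
Let $c=1+\pi$, let $u$ be the coordinate on $E$, and put $X=\tau/u$. For $\kappa\in1+\gm$ we prescribe the maps
$$\lambda z\ \text{ on }A,\qquad 1+\lambda(z-1)\ \text{ on }A',\qquad \frac{\kappa}{\wp(X)+\tau}\ \text{ on }E.$$
The last one lies in $\lambda^{-1}u^p(1+\pi\Ocal\langle u\rangle)$. Truncate it at a high order, independent of $\kappa$, and apply Lemma \ref{lem:glue} with $N=2p$. We get maps $\phi=\phi_\kappa$ that agree with the prescribed ones on each ball, up to an error of norm at most $\epsilon$ that vanishes to order $2p$ at the center.

The map $\phi$ fixes $0$ and $1$. It sends $A$ onto $\DD$, and $A'$ onto $1+\pi\DD$, by similarities of ratio $|\lambda|$. Let $G$ and $G_1$ be their inverses. It sends $E$ onto $A$ with degree $p$, its only zero there is $c$, and
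\begin{equation}\label{eq:AS0}
\kappa/\phi\in\wp(X)+\tau+\pi\Ocal\langle u\rangle\quad\text{on }E.
\end{equation}

\smallskip
\emph{The choice of $\kappa$.} We have $1/G(z)=\lambda/z+\eta(z)$ with $\eta\in K\langle z\rangle$ and $\|\eta\|_\DD\le\epsilon|\lambda|$. Put
$$\Xi(z)=\frac1z+\sum_{j\ge0}\lambda^{-1-j}\eta(G^j(z)).$$
Then $\Xi\circ G=\lambda\Xi$ and $\|\Xi-1/z\|_\DD\le\epsilon$. So $\Xi$ is injective on $\DD\setminus\{0\}$ and isometric on $1+\pi\DD$. Moreover $1/\Xi(1)=\lim\lambda^nG^n(1)$ lies in $1+\gm$.

Let $\tilde G$ be the map $G$ for another parameter $\tilde\kappa$. By Lemma \ref{lem:glue}(2), $\|G-\tilde G\|_\DD\le\epsilon|\kappa-\tilde\kappa|/|\lambda|$. Both maps vanish at $0$, so $|G/\tilde G-1|\le\epsilon|\kappa-\tilde\kappa|$. Similarities fixing $0$ preserve relative distances, so by induction $|G^n(1)/\tilde G^n(1)-1|\le\epsilon|\kappa-\tilde\kappa|$. Hence $\kappa\mapsto1/\Xi(1)$ is a contraction of $1+\gm$. We let $\kappa$ be its fixed point and put $\Theta=\kappa\Xi$. Using \eqref{eq:AS0}, we get
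\begin{equation}\label{eq:AS}
\Theta(1)=1,\qquad \Theta\circ G=\lambda\Theta,\qquad \Theta\circ\phi\in\wp(X)+\tau+\pi\Ocal\langle u\rangle\ \text{ on }E.
\end{equation}

\smallskip
\emph{First returns to $E$.} Let $F$ be the restriction of $\phi$ to $A\cup A'\cup E$, and let $z\in\Lambda\cap E$ with $z\ne c$. Then $\phi(z)=G^n(y)$ with $n\ge1$, where either $y\in G_1^k(E)$ for some $k\ge0$, or $y=1$. In the latter case we set $k=\infty$. The element $s=\lambda^n(\Theta(y)-1)$ has valuation $1+p(p+1)(k-n)$. By \eqref{eq:AS}, $\lambda^n-\tau+s\in\wp(K)$. Write $n=p^jn'$ with $p\nmid n'$. Since $\lambda^n\equiv\tau^{n'}$ modulo $\wp(K)$,
$$(\tau^{n'}-\tau)+s\in\wp(K).$$
If $n'>1$, the first summand has valuation $-(p+1)n'$, which is prime to $p$ and differs from $\ord s$. If $k<n$, then $\ord s$ is negative and prime to $p$. In either case the sum would have negative valuation prime to $p$. Therefore $n=p^j$ and $k\ge n$.

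Conversely, let $n=p^j$ and $\xi_j=\tau+\tau^p+\dots+\tau^{p^j}$, so that $\wp(\xi_j)+\tau=\lambda^n$. For $i\in\mathbb F_p$, let $V_{j,i}\subseteq E$ be the ball on which $X\in\xi_j+i+\pi\DD$. By \eqref{eq:AS}, $\Theta\circ\phi$ is an isometry, in the coordinate $X$, from $V_{j,i}$ onto $\lambda^n+\pi\DD$. So $\phi$ maps $V_{j,i}$ with degree $1$ onto the ball $G^nG_1^n(1+\pi\DD)$. This ball contains $G^n(1)$, and it contains $G^nG_1^k(E)$ for all $k\ge n$. Its preimage in $E$ is the union of the $p$ balls $V_{j,i}$, since $\phi$ has degree $p$ on $E$.

The points of $V_{j,i}$ lie within $|\tau|^{1-p^j}$ of $c$. Hence Lemma \ref{lem:return} applies, with $S$ consisting of $c$ and the preimages in $E$ of the points $G^{p^j}(1)$. There are $p$ balls of return time $1+p^j+k$ for each $j\ge0$ and $k\ge p^j$. The only cycles avoiding $E$ are the fixed points $0$ and $1$. So $\mathcal J(\phi,K)\subseteq\Lambda$ is compact, and
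$$\frac1{\zeta_\phi(K,t)}=(1-t)^2\Big(1-p\sum_{j\ge0}\sum_{k\ge p^j}t^{1+p^j+k}\Big),$$
which is the stated formula. The only critical point in $\Lambda$ is $c$, and $\phi(c)=0$ is fixed. So $\phi$ is subhyperbolic.

\smallskip
\emph{Entropy.} A ramified piece of large depth $n$ either contains $c$ or contains some $V_{j,i}$. If it does not contain $c$, then $\delta L^{-n}\le|\tau|^{1-p^j}$. Hence $w_n=O(\log n)$ and $\gr=0$. By Theorem \ref{thm:general}, $t_0=\exp(-\gh(\phi,K))$ is the unique zero of $1/\zeta_\phi(K,t)$ in $(0,1)$. Thus
$$\sum_{j\ge0}(t_0^2)^{p^j}=\frac{1-t_0}{pt_0}.$$
Mahler \cite{Mah} proved that $\sum_{j\ge0}\alpha^{p^j}$ is transcendental for every algebraic $\alpha$ with $0<|\alpha|<1$. So $t_0$ is transcendental. In particular $\zeta_\phi(K,t)$ is not rational, and Theorem \ref{thm:general} gives the natural boundary.
\end{proof}

\end{document}
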